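# Current fluctuations at a critical and at a tricritical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ABC model on a ring is a driven lattice gas whose steady state is unknown unless its three densities are equal. Fluctuating hydrodynamics predicts anomalous current fluctuations at its phase transition. Here we prove the predicted scaling limit from the microscopic rates, along the whole critical line for a random initial configuration, and in the steady state for densities close to 1/3. The proof also covers the tricritical line, where the $n$-th cumulant of the current scales as $L^{4(n-2)/3}$, so that the variance no longer decays with the size $L$. All amplitudes reduce to quadratures, and the critical variance is obtained in closed form.

---

In a diffusive system of length $L$, the cumulants of the flux $Q(t)$ normally obey $\langle Q^n\rangle_c/t\sim1/L$ [1,2]. Gerschenfeld and Derrida [3] argued that this law fails at the continuous transition of the ABC model [4,5]. They reduced the noisy hydrodynamic equations to a Langevin equation for one Fourier mode and predicted, for $n\ge2$,

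$$\langle Q^n\rangle_c/t\sim L^{n-5/2}.\tag{1}$$

In [6] they wrote the corresponding Langevin equation on the tricritical line, with amplitude $L^{-1/6}$ and time scale $L^{8/3}$, and applied it to density correlations. Both works are heuristic. They assume that the non-linear noisy equations remain valid for times much longer than $L^2$, and they discard the fast modes by comparing orders of magnitude.

The modulated profiles and the motion of their phase have also been studied at the hydrodynamic level [7–9]. At equal densities, where detailed balance holds, the relaxation time has been estimated rigorously [10]. Critical Langevin equations have been proved for mean-field models [11,12]. Recently, critical fluctuations were obtained for the non-conserved magnetization of a reaction–diffusion process [13,14]. We know of no microscopic derivation for the ABC model with unequal densities, which is the case where the current is anomalous.

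Here we give such a derivation, with convergence of all moments. It covers the critical line, the tricritical line and the crossover between them. On the tricritical line (1) is replaced by

$$\langle Q^n\rangle_c/t\sim L^{4(n-2)/3}.\tag{2}$$

The argument uses neither fluctuating hydrodynamics nor an approximation of the stationary measure. For $n\geq2$, the limit $L\to\infty$ is taken first, with time measured in units of the relaxation time.

## I. Definition

Each site of a ring of $L$ sites holds a particle $A$, $B$ or $C$. The neighbouring pairs $AB$, $BC$, $CA$ are reversed at rate $q=e^{-\beta/L}$, and the pairs $BA$, $CB$, $AC$ at rate 1. We write $(a,b,c)$ for any cyclic permutation of $(A,B,C)$, and $r_a$ for the fraction of sites of type $a$. Let

$$P=r_Ar_Br_C,\quad \Delta=1-2\sum_a r_a^2,\quad \Lambda=\sum_a r_a^2-2\sum_a r_a^3=\Delta-6P,\quad \beta_*=\frac{2\pi}{\sqrt\Delta}.\tag{3}$$

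The flat profile loses its stability at $\beta_*$, and $\Lambda=0$ is the tricritical line [5].

The parameters may depend on $L$. We assume that the densities converge to limits with $P,\Delta>0$, and we distinguish two regimes.

* *Critical regime:* $L^{1/3}\Lambda\to+\infty$, which includes all fixed densities with $\Lambda>0$. We set $\mathcal A=(3P\Delta/\Lambda L)^{1/4}$, $g_2=1$ and $g_3=0$.
* *Tricritical regime:* $2\Lambda(L/\Delta^2)^{1/3}\to g_2$, a real number of either sign. We set $\mathcal A=(\Delta^2/L)^{1/6}$ and $g_3=1$.

In both regimes we define

$$T=\frac{\Delta L\mathcal A^2}{6P},\qquad t_L=\frac{L^2T}{4\pi^2},\qquad \mathcal Q=\frac{LT\mathcal A^2}{\pi\sqrt\Delta},\tag{4}$$

and assume that $T(\beta/\beta_*-1)$ has a finite limit $g_1$. With $C$ denoting constants independent of $L$,

$$L^{1/2}/C\le T\le CL^{2/3},\qquad T|\Lambda|\le CL^{1/2},\qquad T\mathcal A^2\ge1/C.\tag{5}$$

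Let $\eta_j=(\eta_j^A,\eta_j^B,\eta_j^C)$ be the occupation numbers of site $j$, and $R_A=L^{-1}\sum_je^{-2i\pi j/L}\eta^A_j$. Let $Q_a(t)$ be the flux of $a$ particles during time $t$, averaged over the bonds. Finally let $f$ solve

$$df=(g_1-g_2|f|^2-g_3|f|^4)f\,d\tau+dW,\tag{6}$$

where $W$ is a complex Brownian motion with $\langle|W(\tau)|^2\rangle=\tau$.

**Result.** *For $t=\tau t_L$ and $L\to\infty$,*

$$\left(\frac{R_A(t)}{\sqrt{r_A}\,\mathcal A},\ \frac{Q_a(t)-\beta r_a(r_c-r_b)\,t/L}{\mathcal Q}\right)\longrightarrow\left(f(\tau),\ (r_b-r_c)\int_0^\tau|f|^2\right).\tag{7}$$

*The convergence holds in law on bounded intervals of $\tau$, and for all moments, in the following two situations.*

* *Random start. The initial configuration is uniformly distributed, in either regime. Then $f(0)=0$.*
* *Steady state. The limiting densities lie in a fixed, small enough neighbourhood of $(\frac13,\frac13,\frac13)$. Then $f$ is the stationary solution of (6).*

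*The same holds for the flux through a given bond.*

## II. Exact equations for the Fourier modes

With $p=(1+q)/2$, the instantaneous current through the bond $(j,j+1)$ is

$$p(\eta_j-\eta_{j+1})+(1-q)F(\eta_j,\eta_{j+1}),\qquad F_a(\rho,\rho')=\tfrac12\big[\rho_a(\rho'_c-\rho'_b)+\rho_a'(\rho_c-\rho_b)\big].\tag{8}$$

The unstable direction [5,3] is, up to a common phase,

$$e_A=\sqrt{r_A},\qquad e_B=\frac{2r_C-1-i\sqrt\Delta}{2\sqrt{r_A}},\qquad e_C=\frac{2r_B-1+i\sqrt\Delta}{2\sqrt{r_A}}.$$

These numbers satisfy

$$\sum_ae_a=0,\qquad|e_a|^2=r_a,\qquad \bar e_ae_b=\tfrac12(2r_c-1-i\sqrt\Delta).\tag{9}$$

A real vector $w$ with $\sum_aw_a=0$ can be written $w_a=ze_a+\bar z\bar e_a$. Its complex coordinate is $z=i(\bar e_Aw_B-\bar e_Bw_A)/\sqrt\Delta$.

By (9), $2F(r,e)=i\sqrt\Delta\,e$. When $\sum v_a=\sum w_a=0$, one also has

$$v_AF_B(w,w)-v_BF_A(w,w)=-v\cdot\nabla(w_Aw_Bw_C).$$

The coordinate of $F(r+w,r+w')-F(r,r)$ is therefore $i\sqrt\Delta\,[\frac12(z+z')+N(z,z')]$, where

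$$N(z,z')=\mu(zz'+z\bar z'+\bar zz')+\nu\bar z\bar z',\qquad\mu=-\frac1\Delta\sum_a\bar e_ae_be_c,\qquad\nu=-\frac3\Delta\bar e_A\bar e_B\bar e_C.\tag{10}$$

We have chosen the common phase so that $\mu$ is real. By (9), the angle between $e_a$ and $e_b$ has squared sine $\Delta/4r_ar_b$. Hence $|\sum_a\bar e_a/e_a|^2=9-\Delta/P$, and

$$\mu^2=\frac{9P-\Delta}{\Delta^2},\qquad|\nu|^2=\frac{9P}{\Delta^2},\qquad|\nu|^2-3\mu^2=\frac{3\Lambda}{\Delta^2}.\tag{11}$$

Let $\zeta_j$ be the coordinate of $\eta_j-r$. Its Fourier modes are $z_n=L^{-1}\sum_je^{-2i\pi nj/L}\zeta_j$ for $-L/2<n\le L/2$, and $z_0=0$. We call $u=z_1$ the slow mode. The pair $Y_n=(z_n,\bar z_{-n})$ is the $n$-th mode of $(\zeta,\bar\zeta)$.

For a symmetric bilinear form $B$ in $(\zeta,\bar\zeta)$, such as $N$, we define

$$B_n=\frac1L\sum_je^{-2i\pi n(j+1/2)/L}B(\zeta_j,\zeta_{j+1})=\sum_kc_{nk}B(Y_k,Y_{n-k}),\qquad c_{nk}=\cos\frac{\pi(2k-n)}L.\tag{12}$$

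We use the time $s=4p\sin^2(\pi/L)\,t\simeq4\pi^2t/L^2$, and write $[n]=\sin(\pi n/L)/\sin(\pi/L)$. Then (8) gives exactly

$$dz_n=(-\lambda_nz_n+\kappa[n]N_n)\,ds+dM_n,\qquad\lambda_n=[n]^2-\kappa[n]\cos\frac{\pi n}L,\tag{13}$$

where $M_n$ is a martingale and $\kappa=\sqrt\Delta\tanh(\beta/2L)/\sin(\pi/L)$.

Both $\kappa-1$ and $\gamma\equiv-\lambda_1$ equal $\beta/\beta_*-1+O(L^{-2})$, which is $O(L^{-1/2})$. For $n\ne0,1$ and large $L$, one has $\lambda_n\ge\max(1,n^2/C)$.

Exchanges occur at a total rate $O(L^3)$ in the time $s$. An exchange on the bond $(j,j+1)$ changes $z_n$ by

$$\frac{2i}L\sin\frac{\pi n}L\;e^{-2i\pi n(j+1/2)/L}\,(\zeta_{j+1}-\zeta_j)=O(|n|/L^2).\tag{14}$$

We write $\mathcal L$ for the generator and $\Gamma(X,X')=\mathcal L(XX')-X\mathcal LX'-X'\mathcal LX$.

## III. Local equilibrium

We say that an event has *overwhelming probability* if the probability that it fails decays faster than every power of $L$. We fix a small $\epsilon>0$ and put $d=L^{-1/2+\epsilon}$ and $K=\sqrt L\log L$.

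For $n\ne0,1$, define $S_n(s)=\int_{-\infty}^se^{-\lambda_n(s-s')}dM_n(s')$ in the steady state. For the random start, the integral begins at 0 and we add the term $e^{-\lambda_ns}z_n(0)$.

We now show that, with overwhelming probability, the following bounds hold for all $n$ and all times $|s|,|s'|\le L$:

$$|S_n|\le d,\qquad|M_1(s)-M_1(s')|\le d\sqrt{1+|s-s'|},\tag{15}$$

$$\Big|B_n-\sum_{|k|,|n-k|\le K}c_{nk}B(Y_k,Y_{n-k})\Big|\le d.\tag{16}$$

Here $B$ runs over a basis of the symmetric forms. We call such trajectories *regular*.

It suffices to work at fixed $n$ and fixed times, and with $\epsilon$ arbitrarily small. A union bound then covers a time grid of mesh $L^{-10}$. With overwhelming probability no cell of the grid contains more than $L^{\epsilon/4}$ exchanges, which takes care of intermediate times.

**The martingales.** A real martingale with jumps at most $J$ and predictable quadratic variation at most $V$ ever exceeds $y$ with probability at most $\exp[-y^2/2(V+Jy)]$ [19]. By (14), the stochastic integral in $S_n$ has $J,V=O(1/L)$. For $M_1$, $V=O(|s-s'|/L)$. For the random start, Hoeffding's inequality for sampling without replacement bounds every $z_n(0)$, including $u(0)$. This proves (15).

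The remainder $\tilde z_n=z_n-S_n$ is continuous in time. Since $|N_n|\le C$,

$$\frac{d\tilde z_n}{ds}=-\lambda_n\tilde z_n+\kappa[n]N_n,\qquad|\tilde z_n|\le C/|n|.\tag{17}$$

**Comparison with stirring.** To prove (16) at a microscopic time $t$, we condition on the configuration at time $t-L$. We then compare the dynamics with stirring, in which all exchanges have rate $p$. Short-time comparisons with stirring are a classical tool [15]. For the random start we let stirring act at negative times, which preserves the uniform measure.

The rates differ by $(1-q)/2\le\beta/2L$, on $L$ bonds and during a time $L$. The likelihood ratio of the two path measures therefore has second moment at most

$$\exp[L^2(1-q)^2/4p]\le e^{\beta^2/2}.$$

By the Cauchy–Schwarz inequality, an event of overwhelming probability for stirring is also one for the ABC model.

Under stirring, each species performs symmetric exclusion from a deterministic configuration, so its law is strongly Rayleigh [20]. For such a law, with a fixed number of particles at most $L$, any function $\Phi$ that is 1-Lipschitz in the occupation numbers obeys [21]

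$$\mathrm{Pro}[\,|\Phi-\langle\Phi\rangle|>y\,]\le2e^{-y^2/8L}.$$

Now every symmetric function of two neighbouring sites is a linear combination of the six functions $\eta^a_j+\eta^a_{j+1}$ and $\eta^a_j\eta^a_{j+1}$, each of which involves a single species. Thus $Y_n$ and $B_n$ lie within $L^{-1/2+\epsilon'}$ of their means with overwhelming probability, for every $\epsilon'>0$.

**The means.** The mean profile $\rho$ of one species solves the discrete heat equation, so $|\rho_{j+1}-\rho_j|^2\le C/(1+t')$ after a time $t'$. The covariance of two sites solves the equation of two exclusion particles, with a source $-p(\rho_{j+1}-\rho_j)^2$ on adjacent pairs.

The gap between two such particles is a reflected random walk. They are therefore adjacent at time $t'\le L$ with probability at most $C/\sqrt{1+t'}$. After a time $L$, the covariance is bounded by

$$C\int_0^L\frac{dt'}{(1+t')\sqrt{1+L-t'}}\le\frac{C\log L}{\sqrt L}.$$

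Up to this error, the mean of $B_n$ is (12) evaluated on the means $\hat Y_k$ of the modes. These obey $|\hat Y_k|\le Ce^{-k^2/CL}$, so the modes beyond $K$ can be dropped.

Finally we replace $\hat Y_k$ by $Y_k$. This costs at most $CL^{-1/2+\epsilon'}\sum_{|k|\le K}(|Y_k|+L^{-1/2+\epsilon'})$. By (15) and (17), this sum is at most $L^{2\epsilon'}$. Taking $\epsilon'$ small proves (16).

## IV. The deterministic equations at the transition

Without noise, at $\beta=\beta_*$ and $L=\infty$, (13) becomes

$$\dot z_n=-n(n-1)z_n+nN_n[z],\tag{18}$$

where $N_n[z]$ is the $n$-th Fourier coefficient of $N(z,z)$. We need two properties of (18).

**The slaved modes.** Set $m_0=0$ and $m_1=u$. For the other modes, solve $(n-1)m_n=N_n[m]$ order by order, up to degree 4 in $(u,\bar u)$. With $\xi=\mu^2-\mu\nu/3$, one finds

$$\begin{gathered}m_2=\mu u^2\big(1-\tfrac23|\nu|^2|u|^2\big),\qquad m_{-2}=-\tfrac13\nu\bar u^2\big(1-\tfrac23\mu^2|u|^2\big),\\ m_3=\bar\xi u^3,\qquad m_{-1}=-\xi|u|^2\bar u,\qquad m_{-3}=-\tfrac13\mu\nu\bar u^3.\end{gathered}\tag{19}$$

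The modes $m_{\pm4}$ are of degree 4 and do not contribute below. All other $m_n$ vanish.

The cubic term of $N_1[m]$ is $2(\mu^2-|\nu|^2/3)|u|^2u$. In the coefficient of $|u|^4u$, the products of degrees 1 and 4 give $-\frac89\mu^2|\nu|^2$. The products of degrees 2 and 3 give $-\frac49\mu^2|\nu|^2$, the terms in $|\xi|^2$ cancelling. By (11), $\gamma u+N_1[m]=D(u)+O(|u|^6)$, where

$$D(u)=\gamma u-\frac{2\Lambda}{\Delta^2}|u|^2u-\Omega|u|^4u,\qquad\Omega=\tfrac43\mu^2|\nu|^2=\frac{12P(9P-\Delta)}{\Delta^4}\ge0.\tag{20}$$

The cubic coefficient is that of [3]. For $\Lambda=0$ one gets $\Omega=1/\Delta^2$, as in Eq. (17) of [6].

**Equal densities.** Here $\mu=0$ and $\nu\ne0$. We claim that a solution of (18), defined for all real $s$ and satisfying $|z_n|\le C/|n|$, vanishes identically.

Two applications of Duhamel's formula improve the bound to $O(|n|^{-3/2})$ and then to $O(|n|^{-5/2})$. We may therefore differentiate $\sum|z_n|^2$ term by term. The cubic contribution is the integral over the ring of a total derivative, that of $\bar z^3$. Hence

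$$\frac d{ds}\sum_n|z_n|^2=-2\sum_nn(n-1)|z_n|^2 .$$

So $\sum_{n\ne1}|z_n|^2$ is integrable over all times. Any limit of time translates towards $s=-\infty$ is then a solution with $z_n\equiv0$ for $n\ne1$. Its equation for $n=-2$ reads $\nu\bar u^2=0$, so it is zero. The non-increasing quantity $\sum|z_n|^2$ thus tends to zero as $s\to-\infty$, which proves the claim.

## V. Size of the fast modes

In this section we consider a regular trajectory. Let $x(s)=\max_{n\ne0,1}|n\tilde z_n|$ and $d'=L^{-1/2+3\epsilon}$. From (17),

$$x(s)\le e^{-(s-s')}x(s')+C\sup_{[s',s]}\ \max_{n\ne0,1}|N_n|.\tag{21}$$

We insert $|z_n|\le x/|n|+d$ into (16), using $\sum_{k\ne0,n}1/|k(n-k)|\le C$ and $Kd^2\ll d'$. This gives $B_n=O(|u|^2+x^2+d')$ for all $B$ and $n$. For $n\ne0$ it gives more precisely

$$N_n=\mu u^2\delta_{n,2}+\nu\bar u^2\delta_{n,-2}+O(x|u|+x^2+d').\tag{22}$$

Let $\alpha_1=L^{-1/6+2\epsilon}$, and take $\alpha_1\le\alpha\le\alpha_0$, where $\alpha_0$ is a small constant. Then $d'$ and $|\gamma|$ are much smaller than $\alpha^3$.

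Suppose that $x\le\alpha$ at some time, and follow the trajectory for as long as $|u|\le2\alpha$. By (21), (22) and continuity, $x$ stays below $2\alpha$. It falls to $O(\alpha^2)$ within a time $\log(1/\alpha)$.

From then on the error in (22) is $O(\alpha^3)$. By (13) and (15), $u$ varies by $O(\alpha^3(1+|s-s'|))$ between times $s$ and $s'$. Integrating (17) once more, we find after another time $\log(1/\alpha)$ that

$$\begin{gathered}|u|\le2\alpha,\qquad z_2=\mu u^2+O(\alpha^3),\qquad z_{-2}=-\tfrac13\nu\bar u^2+O(\alpha^3),\\ z_n=O(\alpha^3)\ \ (n\ne1,\pm2),\qquad N_n=O(\alpha^3)\ \ (n\ne0,\pm2).\end{gathered}\tag{23}$$

**Random start.** Here $x(0)=0$ and $|u(0)|\le d$, so no transient is needed. The bounds (23) hold with $\alpha=\alpha_1$ from time 0 until $|u|$ first exceeds $2\alpha_1$.

**Steady state.** We first show that $|u|,x\le\alpha_0$ for all $|s|\le L/2$, provided the densities are close enough to 1/3 and $L$ is large.

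Suppose not. Then there are sizes $L\to\infty$, densities tending to 1/3, and regular trajectories that violate the bound at some time, which we shift to 0. By (13), (15) and (17), a subsequence of each mode converges locally uniformly in time.

The modes with $k_0<|k|\le K$ contribute $O(1/k_0+d')$ to $\sum|Y_k|^2$. We can therefore pass to the limit in (16). The limit solves (18) at equal densities for all times, so it vanishes by Section IV. It follows that $u$ and $\max_n|N_n|$ tend to zero locally uniformly. Since $x\le C$, (21) gives $x(0)\to0$, a contradiction.

Next we reduce $\alpha$, using that $\Lambda$ is bounded below near equal densities. Start with $|u|,x\le\alpha$. During the transient, $u$ moves by $O(\alpha^2\log(1/\alpha))$. Afterwards, (16), (23) and $x=O(\alpha^2)$ give

$$N_1=2(\mu z_2+\nu\bar z_{-2})\bar u+O(\alpha^4+d')=-\frac{2\Lambda}{\Delta^2}|u|^2u+O(\alpha^4+d').$$

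The equation $\dot u=-2\Lambda|u|^2u/\Delta^2$ brings $|u|$ below $\alpha/4$ in a time $C_1/\alpha^2$, for a suitable constant $C_1$. Over this time the neglected terms, including the noise, add up to

$$O\big(\alpha^2\log(1/\alpha)+d'/\alpha^2+|\gamma|/\alpha+d/\alpha\big).$$

This is an arbitrarily small fraction of $\alpha$ when $\alpha_0$ is small and $L$ is large. The Gronwall factor is a constant, $e^{CC_1}$. Hence $|u|$ stays below $2\alpha$, and $|u|,x\le\alpha/2$ at the end of the interval.

Repeating this step reaches $\alpha_1$ in a total time $O(L^{1/3})$. In the steady state, (23) thus holds with $\alpha=\alpha_1$ for all $|s|\le L/4$.

## VI. Langevin equation for the slow mode

We now work on a time interval of length $O(T)$, and stop the process at the first time $s_*$ at which (23) fails for $\alpha=\alpha_1$. We write $X\lesssim X'$ for $|X|\le L^{C\epsilon}X'$, with $C$ independent of $\epsilon$.

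Put $v_n=z_n-m_n(u)$. Before $s_*$,

$$u\lesssim L^{-1/6},\qquad v_n\lesssim L^{-1/2},\qquad\mathcal Lu\lesssim L^{-1/2}.$$

We call $X$ *negligible* if its time integral is $\lesssim L^{-1/3}$, uniformly up to $s_*$, with overwhelming probability. There are two sufficient conditions.

* By (5), $X$ is negligible if $X\lesssim L^{-1}+|\Lambda|L^{-5/6}$.
* $\mathcal L\chi$ is negligible if $\chi\lesssim L^{-1/3}$ and the jumps of $\chi$ are $\lesssim L^{-13/6}$. Indeed its integral is an increment of $\chi$ minus a martingale, whose quadratic variation is $\lesssim TL^3L^{-13/3}\le CL^{-2/3}$.

**Products of short-wavelength modes.** Fix $n$. Let $B_n^>$ be the part of (12) in which $|k|$ or $|n-k|$ exceeds $|n|+4$. We show that, for any polynomial $\varphi(u,\bar u)$,

$$\varphi B_n^>\ \text{ is negligible.}\tag{24}$$

This is a second-order Boltzmann–Gibbs principle in the sense of [16]. We prove it with a quadratic corrector, an idea used for the stochastic Burgers equation in [17].

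The quantity $B_n^>$ is a combination of sums $\sum'c_{nk}y_ky'_{n-k}$, where each of $y_k$, $y'_k$ is either $z_k$ or $\bar z_{-k}$. Let $\ell_k,\ell'_k$ be the corresponding decay rates, equal to $\lambda_{k}$ or $\lambda_{-k}$, and define

$$\chi={\sum_k}'\,\frac{c_{nk}\,y_ky'_{n-k}}{\ell_k+\ell'_{n-k}}.$$

All the modes involved, and their non-linear terms $N_{\pm k}$, are $\lesssim L^{-1/2}$. Therefore $\chi\lesssim L^{-1}$, and by (14) its jumps are $\lesssim L^{-5/2}$.

In $\mathcal L\chi$, the linear terms of (13) give $-\sum'c_{nk}y_ky'_{n-k}$. The non-linear terms are $\lesssim L^{-1}\sum'1/|k|\lesssim L^{-1}$.

It remains to bound the contribution of $\Gamma$. By (14), $\Gamma(y_k,y'_{n-k})=[k][n-k]\,G/L$, where $G$ is bounded and does not depend on $k$. This contribution is thus

$$\frac GL{\sum_k}'c_{nk}\frac{[k][n-k]}{\ell_k+\ell'_{n-k}}=\frac GL{\sum_k}'c_{nk}\Big(-\frac12+O(1/|k|)\Big)=O\Big(\frac{\log L}L\Big).$$

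The last step uses that $c_{nk}$ sums to zero over all $k$, and that only finitely many $k$ are omitted. A similar cancellation is central in [18].

Finally, $\chi\mathcal L\varphi$ and $\Gamma(\varphi,\chi)$ are $\lesssim L^{-1}$. So $\mathcal L(\varphi\chi)$ differs from $-\varphi\sum'c_{nk}y_ky'_{n-k}$ by a term $\lesssim L^{-1}$. Both sufficient conditions apply, and (24) follows.

**The remaining modes.** In the finite sum $N_n-N_n^>$ we substitute $z_k=m_k+v_k$. Terms quadratic in $v$ are $\lesssim L^{-1}$.

Let $V_j$ stand for any finite sum, with bounded coefficients, of terms $\varphi v_k$ or $\varphi\bar v_k$, where $\varphi$ is a monomial in $(u,\bar u)$ of degree at least $j$. By Section IV, for fixed $n\ne0,1$,

$$\mathcal Lu=D(u)+V_1+\kappa N_1^>+E,\qquad E\lesssim L^{-1},\tag{25}$$

$$\mathcal Lv_n=-\lambda_nv_n+V_1+\kappa[n]N_n^>-\partial_um_n\,\mathcal Lu-\partial_{\bar u}m_n\,\mathcal L\bar u+E',\qquad E'\lesssim L^{-5/6}.\tag{26}$$

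Every $V_3$ is $\lesssim L^{-1}$, hence negligible. Assume that every $V_{j+1}$ is negligible, where $j=2$ or $1$, and let $\varphi$ be a monomial of degree $j$.

The term $\mathcal L(\varphi v_n)$ is negligible by the second condition. It differs from $\varphi\mathcal Lv_n$ by $v_n\mathcal L\varphi+\Gamma(\varphi,v_n)\lesssim L^{-1}$. So $\varphi\mathcal Lv_n$ is negligible.

Now multiply (26) by $\varphi$ and insert (25). The derivatives of $m_n$ vanish at $u=0$. Apart from $-\lambda_n\varphi v_n$, the right-hand side therefore contains only:

* terms of type $V_{j+1}$;
* terms covered by (24);
* terms $\lesssim L^{-1}$;
* terms $\lesssim|u|^2|D(u)|\lesssim L^{-1}+|\Lambda|L^{-5/6}$.

All of these are negligible, so $\varphi v_n$ is negligible too. After two steps, every $V_1$ is negligible. Equation (25) becomes

$$u(s)-u(0)-\int_0^sD(u)\,ds'-M_1(s)\ \lesssim\ L^{-1/3}.\tag{27}$$

**Passing to the limit.** Put $f_L(\tau)=u(T\tau)/\mathcal A$ and $W_L(\tau)=M_1(T\tau)/\mathcal A$. Since $\mathcal A\ge L^{-1/4}/C$, the rescaled error in (27) is $\lesssim L^{-1/12}$. It tends to zero for small $\epsilon$. By (4) and (20), the coefficients of the rescaled drift converge to those of (6).

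For large $|f_L|$, the rescaled drift points inwards and has modulus at least $|f_L|^3/2$, uniformly in $L$. Write $f_L=X+\omega$, where $\omega$ is $W_L$ plus the error term. Then $d|X|/d\tau\le-|X|^3/16$ whenever $|X|\ge C(1+\sup|\omega|)$. Consequently

$$\sup|f_L|\le C(1+\sup|W_L|).\tag{28}$$

For the random start this uses $f_L(0)\to0$. In the steady state we begin at $\tau=-1$. The cubic decay then gives (28) for $\tau\ge0$, whatever the value of $f_L(-1)$.

By (14), $W_L$ has vanishing jumps and uniformly bounded quadratic variation. All moments of $\sup|W_L|$ are therefore bounded, and $\sup|W_L|\le L^\epsilon$ with overwhelming probability. Then (28) keeps $|u|$ below $\alpha_1$. With overwhelming probability, $s_*$ is not reached.

To identify the noise, we use (14) once more:

$$L\,\Gamma(u,\bar u)=L^{-1}\sum_j|\zeta_{j+1}-\zeta_j|^2+O(1/L).$$

The summand is a symmetric function of two sites. It is the sum of its mean for independent sites, a linear term and a bilinear term. The linear term averages to zero, and the bilinear term averages to $o(1)$ by Section V.

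An $ab$ pair has $|\zeta_{j+1}-\zeta_j|^2=r_c/\Delta$, so the mean is $6P/\Delta$. In the same way $L\,\Gamma(u,u)\to0$, because it is a Fourier mode of index 2.

By (4) and the martingale central limit theorem [22], $W_L$ converges to $W$, and $W$ is independent of the initial value. Since (6) has a unique solution, $f_L$ converges to $f$. In the steady state every limit is stationary, and (6) has a single invariant law.

Finally $R_A=e_Au+\bar e_A\bar z_{-1}$, with $z_{-1}\lesssim L^{-1/2}$. The law of $f$ is invariant under rotations, so the phase of $e_A$ plays no role. This proves the convergence of the first component of (7).

## VII. Fluctuations of the current

When (8) is averaged over the ring, the gradient and the linear term drop out. Thus

$$dQ_a=(1-q)\big[r_a(r_c-r_b)+B_0\big]dt+\text{martingale},$$

where $B$ is the quadratic part of $F_a$. By (9), $\mathrm{Re}\,\bar e_a(e_c-e_b)=r_b-r_c$. Using (23), and the bound $u\lesssim\mathcal A$ from (28), we get

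$$B_0-B_0^>-2(r_b-r_c)|u|^2\ \lesssim\ \mathcal AL^{-1/2}+\mathcal A^4\ \lesssim\ \mathcal A^2L^{-1/4}.\tag{29}$$

The term in $|u|^2$ produces $(r_b-r_c)\,\mathcal Q\int|f_L|^2d\tau$, up to a factor tending to 1. All other contributions vanish on the scale $\mathcal Q$:

* The integral of $B_0^>$ is $\lesssim L^{-1/3}$ by (24), to be compared with $T\mathcal A^2\ge1/C$.
* The martingale has quadratic variation $O(t/L)$, so it is $\lesssim\sqrt{LT}\lesssim\mathcal QL^{-1/4}$.
* Replacing $1-q$ by $\beta/L$ in the constant term costs $O(T)=o(\mathcal Q)$.
* The flux through a given bond differs from $Q_a$ by at most $CL\sup\sum_{n\neq0}|z_n|/|n|\lesssim L\mathcal A\lesssim\mathcal QL^{-1/6}$.

This proves (7) in law. On an event of overwhelming probability, both components of (7) are bounded by $C(1+\sup|W_L|^2)$. On its complement they are bounded by a power of $L$ times one plus the number of exchanges. That number is dominated by a Poisson variable of polynomial mean. All moments therefore converge, and the proof is complete.

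**The amplitudes.** The variable $R=|f|^2$ is a diffusion, with generator and stationary density

$$\mathcal G=\mathcal P^{-1}\partial_R\,R\,\mathcal P\,\partial_R,\qquad\mathcal P(R)\propto\exp\big(2g_1R-g_2R^2-\tfrac23g_3R^3\big).$$

In the $f$ plane, $\mathcal G+\lambda R$ is conjugate to a Schrödinger operator with a confining polynomial potential. Its top eigenvalue $E(\lambda)$ is thus simple, isolated and analytic. By the Feynman–Kac formula, the $n$-th cumulant of $\int_0^\tau R$ is $\tau C_n+O(1)$ for both initial conditions, with $C_n=E^{(n)}(0)$.

The logarithmic derivative $y=\sum_{n\ge1}\lambda^ny_n$ of the eigenfunction solves $(R\mathcal Py)'/\mathcal P+Ry^2+\lambda R=E$. Order by order, with averages taken over $\mathcal P$,

$$\begin{gathered}U_1=R,\qquad U_n=R\sum_{j=1}^{n-1}y_jy_{n-j},\\ y_n=\frac1{R\mathcal P}\int_R^\infty\big(U_n-\langle U_n\rangle\big)\mathcal P,\qquad C_n=n!\,\langle U_n\rangle.\end{gathered}\tag{30}$$

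In particular $C_2=2\langle Ry_1^2\rangle>0$.

For $n\ge2$, the convergence of moments in (7) gives

$$\lim_{\tau\to\infty}\ \lim_{L\to\infty}\ \frac{\langle Q_a^n(\tau t_L)\rangle_c}{\tau\,\mathcal Q^n}=(r_b-r_c)^nC_n.\tag{31}$$

The same holds for $n=1$ once $\beta r_a(r_c-r_b)t/L$ is subtracted. In the steady state the mean is exactly linear in $t$, so the order of the limits does not matter for $n=1$.

**Critical regime.** Inserting (4) into (31),

$$\frac{\langle Q_a^n\rangle_c}t\simeq L^{n-5/2}\,\frac{8\pi^2\sqrt{3P\Lambda}}{\Delta^{3/2}}\left[\frac{\Delta^{3/2}(r_b-r_c)}{2\pi\Lambda}\right]^nC_n.\tag{32}$$

This is the prediction of [3], including its prefactor. It remains valid when $\Lambda\sim L^{-\sigma}$ with $0<\sigma<1/3$, and the exponent of $L$ is then $(1+\sigma)n-(5+\sigma)/2$.

At $g_1=0$, (30) gives

$$C_2=\frac1{\sqrt\pi}\int_0^\infty\frac{dR}R\Big(e^{-R^2}-2\,\mathrm{erfc}R+e^{R^2}\mathrm{erfc}^2R\Big).$$

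We use the representations

$$\mathrm{erfc}R=\frac2\pi\int_0^{\pi/2}e^{-R^2/\sin^2\theta}d\theta,\qquad e^{R^2}\mathrm{erfc}^2R=\frac4\pi\int_0^{\pi/4}e^{-R^2\cot^2\theta}d\theta,$$

together with $\int_0^\infty(e^{-hR^2}-e^{-R^2})\,dR/R=-\frac12\ln h$. With $G_{\rm Cat}$ denoting Catalan's constant, the result is

$$C_2=\frac1{\sqrt\pi}\left[-\frac4\pi\int_0^{\pi/2}\ln\sin\theta\,d\theta+\frac4\pi\int_0^{\pi/4}\ln\tan\theta\,d\theta\right]=\frac{2\ln2-4G_{\rm Cat}/\pi}{\sqrt\pi}\simeq0.124.\tag{33}$$

**Tricritical regime.** Here $6P/\Delta\to1$, and (31) reads

$$\frac{\langle Q_a^n\rangle_c}t\simeq L^{4(n-2)/3}\,\frac{4\pi^2}{\Delta^{2/3}}\left[\frac{\Delta^{5/6}(r_b-r_c)}\pi\right]^nC_n(g_1,g_2).\tag{34}$$

The mean current has a correction of order $L^{-4/3}$, with $C_1(0,0)=(3/2)^{1/3}\,\Gamma(2/3)/\Gamma(1/3)$, where $\Gamma$ is now Euler's function. The variance has a finite limit:

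$$\frac{\langle Q_a^2\rangle_c}t\simeq4\Delta\,(r_b-r_c)^2\,C_2(g_1,g_2).\tag{35}$$

The three densities are never all equal on the tricritical line, so (35) is positive for at least two species.

## VIII. Conclusion

We have derived the critical and tricritical Langevin equations of the ABC model from its exchange rates, together with the joint law of the slow mode and of the currents. The variance of the flux per unit time scales as $1/L$ in an ordinary diffusive system, as $L^{-1/2}$ on the critical line, and as a constant on the tricritical line. In place of the unknown steady state, the proof uses that the dynamics is comparable to stirring over a microscopic time $L$.

Two points are not proved here. First, for $n\ge2$ the cumulants of [3] are defined with $t\to\infty$ before $L\to\infty$. Exchanging the limits in (31) would require a bound on the mixing time at unequal densities. Second, our steady-state result is restricted to densities near 1/3. It would extend to any densities with $\Lambda>0$ for which (18) has no non-trivial solution of the kind excluded in Section IV, and it would be interesting to know whether this holds all the way to the tricritical line.
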